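\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Cf}{\cC_{\mathrm{fin}}}
\newcommand{\Cb}{\cC_{\mathrm{Ban}}}
\newcommand{\Ct}{\cC_{\mathrm{top}}}
\newcommand{\Gpd}{\mathrm{Gpd}}
\newcommand{\SGpd}{\mathrm{SGpd}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\pD}{\partial\Delta}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Cosk}{Cosk}
\DeclareMathOperator*{\colim}{colim}

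\title{Lie $n$-groupoids and stacky groupoids for every $n\le\infty$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zhu showed that Lie $2$-groupoids, up to $1$-Morita equivalence, correspond
to stacky Lie groupoids. We extend this correspondence to every $n\le\infty$
and make it an equivalence of $\infty$-categories: inverting the
$1$-hypercovers between finite-dimensional Lie $n$-groupoids gives the
groupoid objects in differentiable $(n-1)$-stacks over a manifold. For finite
$n$ the same holds for Banach manifolds, when the base has smooth partitions
of unity, and for topological spaces, with no hypothesis. The main tool is an
extension theorem for sections of higher stacks.
\end{abstract}

\noindent KEY WORDS \quad higher stacks, Lie $n$-groupoids, good charts,
Morita equivalence

\tableofcontents

\section{Introduction}

A higher symmetry of a manifold $M$ can be recorded in two ways. One may list
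its arrows of all dimensions in a simplicial manifold $X$ with $X_0=M$, as
in the integration of $L_\infty$-algebras \cite{He}. Or one may keep a single
object of arrows and allow it to be a stack, as in the integration of Lie
algebroids \cite{TZ}.

Recall that a simplicial manifold $X$ is a \emph{Lie $n$-groupoid} if the horn
maps $X_r\to\hom(\Lambda[r,j],X)$ are surjective submersions for $r\ge1$ and
isomorphisms for $r>n$. It is \emph{$2$-\'etale} if they are \'etale for
$r\ge2$. A \emph{$1$-hypercover} is a hypercover which is an isomorphism in
degree $0$, and a \emph{$1$-Morita equivalence} is a span of $1$-hypercovers.
On the other side, a \emph{stacky $n$-groupoid} is a homotopy coherent
groupoid $\cG\rightrightarrows M$ in which $M$ is a manifold, $\cG$ is a
differentiable $(n-1)$-stack, and the source map is a submersion
(Def.~\ref{def:stacky}).

Zhu \cite[Theorems 1.4 and 4.8]{Zh} proved that for $n=2$ the two notions are
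in bijection, modulo $1$-Morita equivalence. That proof needs a \emph{good
chart}, that is, a chart of $\cG$ through which the unit lifts. Good charts are
constructed there by finite-dimensional arguments, and are a hypothesis in
the topological case. This leaves three questions.
\begin{itemize}
\item Does the correspondence hold for all $n$, including $n=\infty$?
\item Does it extend to morphisms and higher morphisms?
\item Can the hypothesis on good charts be removed?
\end{itemize}

We work in the three categories below. Objects are not assumed to be Hausdorff
or second countable. A condition, which we call \emph{tameness}, is imposed
only on the base.

\begin{center}
\begin{tabular}{|l|p{4.3cm}|p{5.6cm}|l|}
\hline
$\cC$ & objects & tame objects & range\\ \hline
$\Cf$ & smooth manifolds of bounded finite dimension & Hausdorff and
paracompact & $1\le n\le\infty$\\ \hline
$\Cb$ & smooth Banach manifolds & metrizable, with smooth partitions of unity
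on every open subset & $1\le n<\infty$\\ \hline
$\Ct$ & topological spaces & all & $1\le n<\infty$\\ \hline
\end{tabular}
\end{center}

\noindent In $\Ct$, ``manifold'' means topological space, ``submersion''
means continuous map, and ``surjective submersion'' means a map with local
sections. Let $\Gpd_n$ be the category of Lie $n$-groupoids with tame base and
strict maps. Let $\SGpd_n$ be the $\infty$-category of stacky $n$-groupoids
with tame base. Write $|X|$ for the stack presented by $X$.

\begin{thm}\label{thm:main}
For $\cC$ and $n$ as in the table, the functor
$\Phi(X)=(X_0\times_{|X|}X_0\rightrightarrows X_0)$ induces an equivalence of
$\infty$-categories
\[
\Gpd_n[\text{$1$-hypercovers}^{-1}]\ \simeq\ \SGpd_n .
\]
It gives a bijection between $1$-Morita classes in $\Gpd_n$ and equivalence
classes in $\SGpd_n$. In $\Cf$ and $\Cb$, both statements also hold for
$2$-\'etale Lie $n$-groupoids and stacky $n$-groupoids whose stack of arrows is
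\'etale.
\end{thm}

In other words, every tame atlas of a differentiable $n$-stack is the manifold
of objects of a Lie $n$-groupoid presenting that stack. When $M$ is a point,
every group object in differentiable $(n-1)$-stacks comes from a Lie
$n$-group. If the base is allowed to change, the same proof gives

\begin{thm}\label{thm:morita}
In $\Cf$, for $1\le n\le\infty$, the functor $X\mapsto|X|$ identifies the
localization of all Lie $n$-groupoids at the hypercovers with the
$\infty$-category of differentiable $n$-stacks.
\end{thm}

The closest work after \cite{Zh} is that of Pridham \cite{Pr}. He presents
$n$-geometric stacks by $n$-groupoids, for finite $n$ and in settings with
finite limits. Nuiten \cite{Nu} has the corresponding localization theorem
for derived manifolds. For finite $n$, Theorem~\ref{thm:morita} is a variant
of their results. They do not prescribe $X_0$, however, and Pridham's
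construction changes it. That construction also takes $2^n-1$ steps, so it
does not reach $n=\infty$. The homotopy theory of Lie $\infty$-groupoids is
developed by Rogers and Zhu \cite{RZ} and by Zeng \cite{Ze}. In the derived
setting, Zeng lists the essential image and the localization for $n=\infty$ as
a further problem; Theorem~\ref{thm:morita} answers its underived form.

The difficulty lies in the degeneracies. To build $X_r$ without changing the
lower levels, one needs a chart of a higher stack that contains the
degenerate simplices, and these form a singular union of manifolds. We
extend the given map to a neighbourhood of this union
(Lemma~\ref{lem:ext}) and then thicken it to a submersion
(Theorem~\ref{thm:chart}). The first step is modelled on the local criterion
for soft sheaves \cite{Go}, and the second on Gromov's composition of sprays
\cite{Gr}. With these, the usual level-by-level construction of hypercovers
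\cite{De} goes through. For finite $n$ we also give a version of Pridham's
construction that fixes the base; it covers $\Cb$ and $\Ct$.

We do not know whether Theorem~\ref{thm:main} holds for $n=\infty$ in $\Cb$ or
$\Ct$, or over bases that are not tame (but see Remark~\ref{rk:two}).

\medskip
\noindent{\bf Notation Chart}\\
$X,Z$: simplicial manifolds; $\cZ$: a simplicial stack; $|\cZ|$: its colimit;\\
$\cX,\cY$: stacks; $\cX_V$: the base change of $\cX\to\cY$ along $V\to\cY$;\\
$\cP_k$: the submersions of level $k$, with the convention $\infty-r=\infty$;\\
$\mu_r$: the relative matching maps; $m_r$, $h_r$: the boundary and horn maps.

\section{Higher stacks and hypercovers in various categories}

A \emph{stack} is a hypercomplete sheaf of spaces on $\cC$ for the topology of
open covers, formed in a larger universe. Stacks form an $\infty$-topos
\cite{Lu}, and all limits are homotopy limits. For a pointed manifold $(S,s)$
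we have the stalk $\cX_{S,s}=\colim_{O\ni s}\cX(O)$. Stalks commute with
colimits and finite limits, and they detect equivalences. An
\emph{epimorphism} is a map that is surjective on $\pi_0$ of all stalks. A
property of maps is \emph{local} if it can be checked after base change along
an epimorphism.

\subsection{Submersions and $k$-stacks}

In $\Cf$ and $\Cb$, a \emph{lifting problem} for $f:\cX\to\cY$ is a point of
the target of
\[
\cX_{S,s}\longrightarrow \cX(*)\times_{\cY(*)}\cY_{S,s},
\]
and its \emph{space of lifts} is the fibre over that point. We call $f$ a
\emph{submersion} if all these spaces are nonempty, and \emph{\'etale} if they
are all contractible. Restricting to the problems with first component $x$
defines a submersion \emph{at $x$}. For manifolds these are the usual notions,
by the implicit function theorem. They are local, and stable under base change
and composition, because the lifts for a composite $hm$ map to the lifts for
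$h$ with fibres the lifts for $m$. In $\Ct$ every map of stacks counts as a
submersion. An \emph{atlas} (or chart) is an epimorphic submersion from a
manifold.

The next definition follows the inductive pattern of \cite{TV}.

\begin{defi}
For $k<0$ let $\cP_k$ be the class of equivalences. Let $\cP_0$ consist of the
maps whose base change to any manifold is a submersion of manifolds. For
$k\ge1$, a map $\cX\to\cY$ is in $\cP_k$ if
\begin{itemize}
\item[$(*)$] for every manifold $V\to\cY$ there are a manifold $U$ and an
epimorphism $u:U\to\cX_V$ such that $U\to V$ is a submersion,
\end{itemize}
where $u$ is required to lie in $\cP_{k-1}$. For $k=\infty$ we take the largest
class all of whose members satisfy $(*)$ with $u$ in the same class. A
\emph{(differentiable) $k$-stack} is a stack $\cX$ such that $\cX\to*$ is in
$\cP_k$. It is \emph{\'etale} if it has an \'etale atlas.
\end{defi}

Thus $0$-stacks are manifolds. For $k\ge1$, a $k$-stack is a stack with an
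atlas in $\cP_{k-1}$, so $1$-stacks are the usual differentiable (or
topological) stacks.

\begin{lemma}\label{lem:P}
\begin{enumerate}
\item We have $\cP_k\subset\cP_{k+1}\subset\cP_\infty$. Each class consists of
submersions, is stable under base change and composition, and is local.
\item Given a class $\cQ$, let $\bar\cQ$ consist of the finite composites of
base changes of members of $\cQ\cup\cP_0$. If each member of $\cQ$ satisfies
$(*)$ with $u\in\bar\cQ$, then $\cQ\subset\cP_\infty$.
\item A submersion between $k$-stacks is in $\cP_k$. For $k\ge1$, a submersion
from a manifold to a $k$-stack is in $\cP_{k-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The inclusions and stability under base change follow from the definition.
A map satisfying $(*)$ is a submersion: take $V=S$, lift the given point to
$U$, and choose a local section of $U\to S$ through it.

Suppose that $\cX\to\cY$ and $\cY\to\cY'$ satisfy $(*)$. Given $V\to\cY'$,
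choose $U\to\cY_V$ and then $U'\to\cX\times_\cY U$ as in $(*)$. The composite
$U'\to\cX\times_\cY U\to\cX_V$ shows that $\cX\to\cY'$ satisfies $(*)$. By
induction, this gives stability under composition for finite $k$. In the
situation of item 2, it shows that each member of $\bar\cQ$ satisfies $(*)$
with $u\in\bar\cQ$. This proves item 2, and the choice $\cQ=\cP_\infty$ gives
stability for $k=\infty$.

For locality, note that a map $V\to\cY$ lifts along a given epimorphism after
passing to the disjoint union $V'$ of an open cover of $V$. If $k=0$, then
$\cX_V$ is glued from open pieces of $\cX_{V'}$. If $k\ge1$, compose
$U\to\cX_{V'}$ with the epimorphism $\cX_{V'}\to\cX_V$, which is in $\cP_0$.

For item 3 we may assume $k\ge1$. Let $\cX\to\cY$ be a submersion between
$k$-stacks, and let $V\to\cY$ be an atlas in $\cP_{k-1}$. Then $\cX_V$ is a
$k$-stack, so it has an atlas $U$ in $\cP_{k-1}$, and $U\to V$ is a
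submersion. Base changes of $U$ show that $\cX_V\to V$ is in $\cP_k$, and
locality applies. If $\cX$ is a manifold, then $\cX_V$ is a $(k-1)$-stack. So
$\cX_V\to V$ is in $\cP_{k-1}$ by what was just proved, and locality applies
again.
\end{proof}

\begin{lemma}\label{lem:open}
In $\Cf$ or $\Cb$, let $\cY$ be a $k$-stack.
\begin{enumerate}
\item A map $F:U\to\cY$ from a manifold is a submersion at an open set of
points.
\item If $\cY$ is \'etale and $\cY'\to\cY$ is an \'etale map in $\cP_k$, then
$\cY'$ is \'etale.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose atlases $V\to\cY$ and $T\to U\times_\cY V$, and let $t\in T$ lie over
$u\in U$. Then $F$ is a submersion at $u$ if and only if $T\to V$ is a
submersion at $t$. Since $T\to U$ is open and surjective, item 1 follows.

For item 2, take $V\to\cY$ \'etale and an atlas $T\to\cY'_V$. The local
sections of the submersion $T\to V$ give local sections of the \'etale map
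$\cY'_V\to V$ through all its points. These sections are \'etale, and together
they form an atlas of $\cY'_V$, hence of $\cY'$.
\end{proof}

\subsection{Hypercovers of simplicial stacks}

The \emph{relative matching maps} of a map $\cZ'\to\cZ$ of simplicial stacks are
\[
\mu_r:\cZ'_r\longrightarrow\hom(\pD[r],\cZ')\times_{\hom(\pD[r],\cZ)}\cZ_r .
\]
Attaching simplices one at a time shows that the projection from the target
of $\mu_r$ to $\cZ_r$ is a composite of base changes of the $\mu_l$ with
$l<r$. The map $\mu_r$ of a composite $fg$ is $\mu_r(g)$ followed by a base
change of $\mu_r(f)$.

\begin{defi}
The map $\cZ'\to\cZ$ is an \emph{$n$-cover} if each $\mu_r$ is an epimorphism
in $\cP_{n-r-1}$. It is \emph{based} if $\mu_0$ is an equivalence, and
\emph{\'etale} if all $\mu_r$ are \'etale. A \emph{weak $n$-groupoid} is a
simplicial stack $\cZ$ such that $\cZ_0$ is a manifold and the map from $\cZ$
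to the constant object $|\cZ|$ is an $n$-cover.
\end{defi}

These classes of maps are stable under composition and base change. Between
Lie $n$-groupoids, the $n$-covers are exactly the hypercovers of
\cite[Def.~2.3 and Lemma~2.5]{Zh}: by induction, the target of $\mu_r$ is a
manifold. So the based $n$-covers between them are the $1$-hypercovers.

If $\cZ\to\cX$ is an $n$-cover of a constant object, then $|\cZ|\simeq\cX$,
since hypercoverings are effective in a hypercomplete $\infty$-topos
\cite[6.5.3.12]{Lu}. Hence a based $n$-cover of a weak $n$-groupoid is a weak
$n$-groupoid with the same base and the same colimit.

For a simplicial stack $\cZ$ over a constant object $\cX$, write the matching
maps as
\[
m_r:\cZ_r\to Y_r=\hom(\pD[r],\cZ)\times_{\cX^{\pD[r]}}\cX ,
\]
and write $h_r:\cZ_r\to H_r=\hom(\Lambda[r,j],\cZ)$ for a horn map. The horn is
contractible, and $\pD[r]=\Lambda[r,j]\cup_{\pD[r-1]}\Delta[r-1]$. This gives
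the standard decomposition (compare \cite{Pr,RZ})
\begin{equation}\label{eq:horn}
Y_r\simeq H_r\times_{Y_{r-1}}\cZ_{r-1},\qquad h_r=b_r\circ m_r ,
\end{equation}
where $b_r:Y_r\to H_r$ is a base change of $m_{r-1}$. So in a weak
$n$-groupoid, $h_r$ is an epimorphism in $\cP_{n-r}$.

The horn $\Lambda[r,j]$ is obtained from a vertex by filling horns of dimension
less than $r$. Therefore $H_r\to\cZ_0$ is a composite of base changes of horn
maps $h_l$ with $l<r$ \cite[Section~2]{He}.

We call a weak $n$-groupoid \emph{$2$-\'etale} if $Y_1=\cZ_0\times_{|\cZ|}\cZ_0$
is an \'etale stack and $m_r$ is \'etale for all $r\ge1$. This property passes
to based \'etale $n$-covers. It implies that each $\cZ_r$ is an \'etale stack:
apply Lemma~\ref{lem:open} to the \'etale map
$\cZ_r\to Y_1\times_{\cZ_0}\dots\times_{\cZ_0}Y_1$.

\section{Stacky $n$-groupoids and good charts}

\begin{defi}\label{def:stacky}
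A \emph{stacky $n$-groupoid} is a groupoid object $\cG_\bullet$ in stacks
\cite[6.1.2.7]{Lu} such that $\cG_0=M$ is a manifold, $\cG_1$ is an
$(n-1)$-stack, and the source map is a submersion. Morphisms are maps of
simplicial stacks.
\end{defi}

For $n=1$ this is a Lie groupoid. For $n=2$, Mac Lane's coherence theorem
identifies it with the stacky groupoid of \cite[Def.~3.4]{Zh}, whose axioms
are the pentagon, the unit conditions and the existence of inverses.

A groupoid object is the \v Cech nerve of $M\to|\cG_\bullet|$
\cite[6.1.0.6]{Lu}, and the source map is the base change of this map along
itself. By Lemma~\ref{lem:P}, a stacky $n$-groupoid is therefore the same as
an $n$-stack with an atlas. It is also the same as a groupoid object that is a
weak $n$-groupoid, since the maps $m_r$ of a \v Cech nerve are equivalences
for $r\ge1$.

\subsection{Extension of sections}

We use Milnor's refinement of a cover. Given an open cover of a metrizable
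space, choose a subordinate locally finite partition of unity $(\phi_a)$. Let
$O_j$ be the union, over all index sets $I$ with $j$ elements, of the pairwise
disjoint open sets $\{\min_{a\in I}\phi_a>\sup_{b\notin I}\phi_b\}$. Then
$O_1,O_2,\dots$ is a locally finite cover, and each piece of $O_j$ lies in a
member of the given cover. In covering dimension $d$ we can arrange
$O_j=\emptyset$ for $j>d+1$. We call the $O_j$ \emph{layers}.

We shall twice construct a map on an open set in successive steps, where step
$j$ changes neither the domain nor the map away from $\overline{O_j}$. Such a
sequence has a limit. Indeed, the complements $G_j$ of
$\bigcup_{i>j}\overline{O_i}$ are open, increasing and exhaustive. The
restrictions of the $j$-th map over $G_j$ form a compatible tower, and a
compatible tower of sections of a sheaf of spaces glues.

Unions of submanifolds are always formed as subsheaves. Thus $A'\cup B$ is the
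homotopy pushout of $A'\leftarrow A'\cap B\to B$.

\begin{defi}
Let $W$ be tame in $\Cf$. The empty subsheaf of $W$ is \emph{split of depth
$0$}. A subsheaf $A\subset W$ is \emph{split of depth $\le c+1$} if it is
empty or $A=A'\cup B$, where
\begin{itemize}
\item $B$ is a closed submanifold with a smooth retraction $\pi:W\to B$ such
that $\pi(A')\subset A'$;
\item both $A'\subset W$ and $A'\cap B\subset B$ are split of depth $\le c$.
\end{itemize}
\end{defi}

\begin{lemma}\label{lem:ext}
Assume one of the following:
\begin{itemize}
\item[(i)] $\cC=\Cf$, $A$ is split in a tame manifold $W$, and
$0\le k\le\infty$;
\item[(ii)] $\cC=\Cb$, $(W,A)=(M\times E,M\times0)$ with $M$ tame and $E$ a
Banach space, and $0\le k<\infty$.
\end{itemize}
Let $O\subset W$ be open, let $\cY\to O$ be in $\cP_k$, and let $\sigma$ be a
section over $A\cap O$. Let $K$ be a closed subset of $O$ contained in $A$.
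Then there is a section $\tau$ over a neighbourhood $N$ of $K$ with
$\tau|_{A\cap N}\simeq\sigma|_{A\cap N}$ as sections.
\end{lemma}

\begin{proof}
A \emph{solution} on an open set $N$ is such a section $\tau$ together with
such an equivalence. Solutions form a sheaf of spaces on $O$. In case (i) we
argue by induction on the depth and, for a fixed depth, on the covering
dimension of $K$, starting with $K=\emptyset$. In case (ii) we argue by
induction on $k$. In that case we first shrink $O$ so that
$O\subset(A\cap O)\times E$; then cut-off functions on $A\cap O$ pull back to
$O$.

\emph{Step 1: local solutions.} Choose an atlas $V\to\cY$, with $V=\cY$ if
$k=0$, and let $x\in A\cap O$. We claim that $\sigma$ lifts to $V$ near $x$.
This is clear if $A$ is a manifold near $x$. Otherwise write $A=A'\cup B$. By
induction on the depth, $\sigma|_{A'}$ lifts near $x$. If $x\in B$, the
restriction of this lift to $A'\cap B$ is a partial section of
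$V\times_\cY(B\cap O)\to B\cap O$. It extends near $x$ by the lemma for
$A'\cap B\subset B$, which has smaller depth. The two lifts glue, proving the
claim.

As $V\to O$ is a submersion, the value of the lift at $x$ has a neighbourhood
$N_x\times D_x$ in $V$, with $D_x$ an open ball. Near $x$ the lift is a map
$g:A\cap N_x\to D_x$. It extends smoothly to a neighbourhood of $x$ in $W$.
In case (ii), compose with the projection to $M$. In case (i), let $g'$ extend
$g|_{A'}$ near $x$. If $x\in B$, take
\[
g'+(g-g')|_B\circ\pi .
\]
This equals $g$ on $B$, and also on $A'$, because $\pi(A')\subset A'\cap B$.
After shrinking $N_x$, we obtain a section $t_x$ of $N_x\times D_x\to N_x$
whose image in $\cY$ is a solution.

\emph{Step 2: subdivision of $K$.} Take layers for the cover of $O$ by
$O\setminus K$ and the $N_x$, and discard the pieces that miss $K$. Over each
$O_j$, Step 1 gives a disjoint union $V_j\to O_j$ of trivial bundles of balls,
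a section $t_j$, and a map $q_j:V_j\to\cY$ over $O$ such that $q_jt_j$ is a
solution. The map $q_j$ is in $\cP_{k-1}$ if $k\ge1$, and is an open embedding
if $k=0$.

Choose relatively open sets $P_j\subset K$ that cover $K$ and satisfy
$\overline{P_j}\subset O_j$. In case (i) we choose them with
$\dim\partial P_j<\dim K$. This is possible because covering dimension and
large inductive dimension agree for metrizable spaces \cite[Chapter~4]{En}. Put
\[
K_j=\overline{P_j}\setminus\bigcup_{i<j}P_i,\qquad
K_{<j}=\bigcup_{i<j}K_i,\qquad C_j=K_j\cap K_{<j}.
\]
The $K_j$ are closed and cover $K$. Since
$C_j\subset\bigcup_{i<j}\partial P_i$, we have $\dim C_j<\dim K$ in case (i).

\emph{Step 3: gluing.} Suppose that $\tau$ is a solution on a neighbourhood
$N$ of $K_{<j}$. The base change of $q_j$ along $\tau|_{N\cap O_j}$ has the
section $t_j$ over $A\cap N\cap O_j$. This section extends to a neighbourhood
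$Q\subset N\cap O_j$ of $C_j$. For $k=0$ this holds because $q_j$ is an open
embedding. For $k\ge1$ it is the induction hypothesis, since $k$ has dropped
in case (ii) and the dimension has dropped in case (i). We thus have a
section $\ell$ of $V_j$ over $Q$, equal to $t_j$ on $A\cap Q$, such that
$q_j\ell\simeq\tau|_Q$ as solutions.

Choose a smooth $\chi:O\to[0,1]$ with $\chi=1$ on a neighbourhood
$Q'\subset Q$ of $C_j$, and with $A\cap\supp\chi\subset Q$. The section
$\chi\ell+(1-\chi)t_j$ of $V_j$ is defined on the open set
$\Omega=O_j\setminus(\supp\chi\setminus Q)$, which contains $A\cap O_j$. It
equals $t_j$ on $A$. So its image under $q_j$ is a solution $\tau'$ on
$\Omega$, and $\tau'\simeq\tau$ on $Q'$.

The closed set $K_j\setminus Q'$ misses $K_{<j}$, so it has an open
neighbourhood $D$ with $\overline D\subset\Omega\setminus K_{<j}$. The open
sets $N\setminus\overline D$ and $Q'\cup D$ meet only inside $Q'$. Gluing
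$\tau$ on the first to $\tau'$ on the second gives a solution near
$K_{<j}\cup K_j$. Nothing has changed outside $O_j$, so the limit over $j$ is a
solution near $K$.
\end{proof}

\subsection{Good charts}

\begin{thm}\label{thm:chart}
Let $M$ be tame and let $\cY$ be a $k$-stack, with $k<\infty$ unless
$\cC=\Cf$. Then every map $f:M\to\cY$ lifts to an atlas of $\cY$. In $\Cf$ and
$\Cb$, if $\cY$ is \'etale and $f$ has a left inverse, the atlas can be chosen
\'etale. In $\Cf$ it can be chosen tame in both cases.
\end{thm}

\begin{proof}
Let $q:V\to\cY$ be an atlas. In $\Ct$ we take $M\sqcup V$. In the other cases
it is enough to factor $f$ through a submersion $U\to\cY$ and take $U\sqcup V$.

We may assume that $V$ is a disjoint union of open subsets $V_a$ of a single
Banach space $E$, finite-dimensional in $\Cf$. To arrange this, cover $V$ by
coordinate domains and multiply each by a suitable linear space. In $\Cb$,
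$E$ is the $\ell^\infty$-sum of the model spaces. Choose layers $O_j$ of $M$
over which $f$ lifts to $V$, and a smooth partition of unity $(\chi_j)$ with
$\supp\chi_j\subset O_j$.

We construct maps $F_j:U_j\to\cY$, on neighbourhoods $U_j$ of $M\times0$ in
$M\times E^j$, starting with $F_0=f$. Apply Lemma~\ref{lem:ext} to the base
change of $q$ along $F_{j-1}$, over $U_{j-1}\cap(O_j\times E^{j-1})$. It gives a
lift $g:N\to V$ of $F_{j-1}$ on a neighbourhood $N$ of $O_j\times0$. For
$x\in M$, $v\in E^{j-1}$ and $w\in E$, put
\[
F_j(x,v,w)=
\begin{cases}
q\bigl(g(x,v)+\chi_j(x)w\bigr), & (x,v)\in N,\\
F_{j-1}(x,v), & (x,v)\in U_{j-1},\ x\notin\supp\chi_j .
\end{cases}
\]
In the first line we keep only those $w$ for which the sum stays in the same
$V_a$ as $g(x,v)$. On the overlap $\chi_j=0$, so $qg\simeq F_{j-1}$ identifies
the two formulas. Only two open sets are involved, so there is no cocycle
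condition. The map $F_j$ extends $F_{j-1}$, and it is a submersion at $(x,0)$
whenever $\chi_j(x)>0$.

In $\Cf$ the process stops after finitely many steps. In $\Cb$ we pull each
$F_j$ back to $M\times\ell^\infty(\mathbb N,E)$ and pass to the limit. In both
cases we obtain an extension $F:U\to\cY$ of $f$ to a neighbourhood of
$M\times0$ in some $M\times E'$. Its restriction to the first $j$ factors is
$F_j$, so it is a submersion at every point of $M\times0$. By
Lemma~\ref{lem:open}, it is a submersion after shrinking $U$.

Now suppose that $q$ is \'etale and that $p:\cY\to M$ is a left inverse of $f$.
Locally $F=qg$, where $g$ is a submersion. By Lemma~\ref{lem:open},
$V\times_\cY V$ has an \'etale atlas, so two such lifts $g$ differ locally by a
local diffeomorphism of $V$. Hence the kernels of the maps $dg$ form a
well-defined split subbundle $L$ of $TU|_M$. It lies in $\ker d(pF)|_M$, which
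is a complement of $TM$. Patching local projections with a partition of unity,
choose a complement $L'$ of $L$ in $\ker d(pF)|_M$. Define $L'\to M\times E'$
by $\nu\mapsto(x,\mathrm{pr}_{E'}\nu)$ for $\nu\in L'_x$. Along the zero
section, its derivative is an isomorphism onto $TM\oplus L'$, which is a
complement of $L$. So its composite with $F$ is \'etale on a neighbourhood of
the zero section, and we replace $U$ by that neighbourhood.

In $\Cf$, all the manifolds $U$ and $V$ used here are tame.
\end{proof}

\section{$n$-groupoids and stacky $n$-groupoids}

\subsection{From $n$-groupoids to stacky groupoids}

\begin{prop}\label{prop:lie}
A simplicial manifold $X$ is a Lie $n$-groupoid if and only if it is a weak
$n$-groupoid. In $\Cf$ and $\Cb$, the two meanings of $2$-\'etale agree.
\end{prop}

\begin{proof}
Let $X$ be a weak $n$-groupoid. By \eqref{eq:horn}, $h_r$ is an epimorphic
submersion, and an equivalence for $r>n$. By induction its target is a
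manifold. So $X$ is a Lie $n$-groupoid. If the $m_r$ are \'etale for $r\ge1$,
then the $h_r$ are \'etale for $r\ge2$.

Conversely, let $X$ be a Lie $n$-groupoid and put $\cX=|X|$. The stalks of $X$
are Kan complexes, and in a Kan complex every null-homotopy of a boundary is
represented by a filler. So all $m_r$ are epimorphisms. The map
$H_{r+1}\to Y_r$ is an epimorphism too, because $X_{r+1}\to X_r\to Y_r$ factors
through it. Thus $m_r$ has every local property of its base change $b_{r+1}$.

Let $n<\infty$ and $r\ge n$, so that $b_{r+1}m_{r+1}$ is an equivalence. On
stalks, the fibres of $m_{r+1}$ are then nonempty and are loop spaces of the
fibres of $b_{r+1}$, which are connected. If the former are $c$-connected, the
latter are $(c+1)$-connected, and so are the fibres of $m_r$. Induction on $c$,
starting at $c=-1$, shows that $m_r$ is an equivalence for all $r\ge n$. In
particular $b_n\simeq h_n$ is in $\cP_0$, and so is $m_{n-1}$.

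For every $r$ and every manifold $V\to H_{r+1}$, the manifold
$X_{r+1}\times_{H_{r+1}}V$ shows that $b_{r+1}$ satisfies $(*)$, with $u$ a base
change of $m_{r+1}$. For finite $n$, descending induction now gives
$m_r\in\cP_{n-r-1}$. For $n=\infty$, we lift a given $V\to Y_r$ to $H_{r+1}$ on
an open cover. This shows that $\cQ=\{m_r\}_{r\ge0}$ satisfies the hypothesis
of Lemma~\ref{lem:P}(2). So $X$ is a weak $n$-groupoid.

Finally, suppose that $h_r$ is \'etale for $r\ge2$. Apply the connectivity
argument above to spaces of lifts in place of fibres. It shows that $m_r$ is
\'etale for $r\ge1$. In particular $m_1$ is an \'etale atlas of $Y_1$.
\end{proof}

For a simplicial stack $\cZ$, let $\Phi(\cZ)$ be the \v Cech nerve of
$\cZ_0\to|\cZ|$. The functor $\Phi$ is left adjoint to the inclusion of
groupoid objects. If $X$ is a Lie $n$-groupoid, Proposition~\ref{prop:lie}
shows that $\Phi(X)$ is a stacky $n$-groupoid. The unit $X\to\Phi(X)$ is a
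based $n$-cover, with $\mu_r=m_r$ for $r\ge1$. Moreover $\Phi$ inverts all
based $n$-covers between weak $n$-groupoids. For $n=2$, the atlas $m_1$
presents $\Phi(X)_1$ by the groupoid of bigons, as in \cite[Section~4.2]{Zh}.

\subsection{From stacky groupoids to $n$-groupoids}

\begin{thm}\label{thm:res}
Every weak $n$-groupoid $\cZ$ with tame base $M$ admits a based $n$-cover
$Z\to\cZ$ by a Lie $n$-groupoid. In $\Cf$ and $\Cb$, if $\cZ$ is $2$-\'etale,
the cover can be chosen \'etale.
\end{thm}

By Proposition~\ref{prop:lie}, it suffices to find a based $n$-cover whose
levels are manifolds. We give two constructions, which together cover all
cases of the table.

\paragraph{The construction in $\Cf$, for $n\le\infty$}
We build $Z\to\cZ$ one level at a time, starting with $Z_0=M$ and keeping
$Z_r$ tame for $r<n$. Suppose that the levels below $r$ are built, with
$\mu_l$ an epimorphism in $\cP_{n-l-1}$ for $l<r$. By
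\cite[A.2.9.14--A.2.9.16]{Lu}, adding level $r$ amounts to choosing a
factorization
\[
L_rZ\longrightarrow Z_r\xrightarrow{\ \mu_r\ }
R_r:=\hom(\pD[r],Z)\times_{\hom(\pD[r],\cZ)}\cZ_r
\]
of the canonical map from the latching object. Since the $Z_l$ are sheaves of
sets, $L_rZ$ is the ordinary sheaf of degenerate simplices. It is the quotient
of $r$ copies of $Z_{r-1}$, labelled $s_0,\dots,s_{r-1}$, by the relations
$s_is_{j-1}z=s_js_iz$ for $i<j$.

Regard $Z$ as lying over $|\cZ|$. By \eqref{eq:horn}, it satisfies the Kan
conditions below $r$, so $W=\hom(\Lambda[r,r],Z)$ is a manifold. The map
$R_r\to W$ is a base change of $m_r(\cZ)$ followed by a base change of
$m_{r-1}(Z)$, so it lies in $\cP_{n-r}$. If $r\ge n$, then $R_r$ is a manifold,
and we take $Z_r=R_r$.

Let $r<n$. Then $W$ is tame, being a subspace of $(Z_{r-1})^r$. We claim that
$L_rZ\to W$ is a monomorphism with split image. For $0\le i<r$ we have maps
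$s_i:Z_{r-1}\to W$ and $d_i:W\to Z_{r-1}$ satisfying the simplicial
identities. So $s_i$ is a closed embedding with retraction $\pi_i=s_id_i$.
Suppose that $s_ix=s_jy$ in $W$, with $i<j$. Applying $d_i$ gives
$x=s_{j-1}z$, where $z=d_iy$. Then $s_jy=s_js_iz$, so $y=s_iz$. This is one of
the relations above, so the map is a monomorphism.

Put $A_i=\bigcup_{j\ge i}s_jZ_{r-1}$, so that $A_i=A_{i+1}\cup s_iZ_{r-1}$. For
$j>i$ we have $\pi_is_j=s_js_id_i$, hence $\pi_i(A_{i+1})\subset A_{i+1}$. By
the computation just made, $s_i$ identifies $A_{i+1}\cap s_iZ_{r-1}$ with
$\bigcup_{j\ge i}s_jZ_{r-2}\subset Z_{r-1}$. This is a union of the same kind,
one degree lower, with $Z_{r-1}$ in place of $W$. Induction on $r$ and
descending induction on $i$ prove the claim.

Now $L_rZ\to R_r$ is a section of $R_r\to W$ over a split subsheaf. By
Lemma~\ref{lem:ext}, it extends to a section over an open neighbourhood $W'$.
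By Theorem~\ref{thm:chart}, this section lifts to a tame atlas $Z_r\to R_r$.
Since $R_r$ is an $(n-r)$-stack, the atlas lies in $\cP_{n-r-1}$ by
Lemma~\ref{lem:P}(3). This completes level $r$.

In the $2$-\'etale case, $R_r\to\cZ_r$ is \'etale by induction, so $R_r$ is an
\'etale stack. The section $W'\to R_r\times_WW'$ has a left inverse, so it
lifts to a tame \'etale atlas of $R_r\times_WW'$. We add any tame \'etale atlas
of $R_r$ to obtain $Z_r$.

\paragraph{The construction in any $\cC$, for $n<\infty$}
The horn maps of $\cZ$ lie in $\cP_{n-1}$, so every $\cZ_l$ is an
$(n-1)$-stack. Let $k\ge0$ be least such that every $\cZ_l$ is a $k$-stack. If
$k=0$ we are done. Otherwise let $r\ge1$ be least such that $\cZ_r$ is not a
$(k-1)$-stack.

We first show that $k\le n-r$. By induction on $l\le r$, each $H_l$ is a
$(k-1)$-stack. Indeed, it is built from $M$ by base changes of lower horn
maps, and these are submersions between $(k-1)$-stacks, hence in $\cP_{k-1}$.
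Since $h_r\in\cP_{n-r}$ and $\cZ_r$ is not a $(k-1)$-stack, we must have
$n-r\ge k$.

By Theorem~\ref{thm:chart}, the total degeneracy $M\to\cZ_r$ lifts to an atlas
$V\to\cZ_r$, and this atlas is in $\cP_{k-1}$. Following \cite{Pr}, consider
the right adjoint $\rho$ of evaluation in degree $r$, given by
$\rho(T)_l=\prod_{[r]\to[l]}T$, and put
\[
\cZ''=\cZ\times_{\rho(\cZ_r)}\rho(V).
\]
We have $\hom(S,\rho(T))=T^{S_r}$ for a simplicial set $S$. So the map $\mu_l$
of $\cZ''\to\cZ$ is a base change of a product of copies of $V\to\cZ_r$, one
for each surjection $[r]\to[l]$. In degree zero, $\cZ''_0=M\times_{\cZ_r}V$,
and the chosen lift is a section $M\to\cZ''_0$. We use it to restore the base:
\[
\cZ'=\cZ''\times_{\Cosk^0(\cZ''_0)}\Cosk^0(M).
\]
Then $\cZ'_0=M$. For $l\ge1$, the map $\mu_l$ of $\cZ'\to\cZ''$ is an
equivalence, because $\pD[l]$ contains all vertices. Hence the map $\mu_l$ of
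$\cZ'\to\cZ$ is an equivalence for $l=0$ and for $l>r$. For $1\le l\le r$ it is
an epimorphism in $\cP_{k-1}\subset\cP_{n-l-1}$. So $\cZ'\to\cZ$ is a based
$n$-cover.

Each map $\cZ'_l\to\cZ_l$ is in $\cP_{k-1}$. Therefore every $\cZ'_l$ is a
$k$-stack, and it is a $(k-1)$-stack for $l<r$. Let $R$ be the target of
$\mu_r$. The only surjection $[r]\to[r]$ is the identity, so
$\cZ'_r=R\times_{\cZ_r}V$. Since $R\to\cZ_r$ is in $\cP_{k-1}$, so is
$\cZ'_r\to V$. Thus $\cZ'_r$ is a $(k-1)$-stack as well.

On replacing $\cZ$ by $\cZ'$, either $k$ decreases, or $k$ is unchanged and $r$
increases. As $r\le n-k$, we reach $k=0$ after at most $n(n-1)/2$ steps.

In the $2$-\'etale case, $\cZ_r$ is \'etale and $M\to\cZ_r$ has a left inverse.
So $V\to\cZ_r$ can be chosen \'etale, and then every $\mu_l$ is \'etale. This
completes the proof of Theorem~\ref{thm:res}. \qed

\subsection{One-to-one correspondence}

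We first resolve diagrams.

\begin{lemma}\label{lem:diag}
Let $(\cZ^i)_{i\in I}$ be a diagram of weak $n$-groupoids with tame bases,
indexed by a finite poset. Then there are a diagram $(Z^i)$ in $\Gpd_n$ and a
natural map $Z\to\cZ$ whose components are based $n$-covers. If all $\cZ^i$
are $2$-\'etale, the covers can be chosen \'etale.
\end{lemma}

\begin{proof}
We construct $Z^i$ after all the $Z^j$ with $j>i$. To extend the diagram and
the natural map to $i$, it suffices to give a map
\begin{equation}\label{eq:reedy}
Z^i\longrightarrow\cZ^i\times_{\lim_{j>i}\cZ^j}\lim_{j>i}Z^j .
\end{equation}
We arrange that each of these maps is a based $n$-cover. Suppose this holds for
all $j>i$. Then $\lim_{j>i}Z^j\to\lim_{j>i}\cZ^j$ is a finite composite of base
changes of the maps \eqref{eq:reedy}, so it is a based $n$-cover. The target
of \eqref{eq:reedy} is therefore a based $n$-cover of $\cZ^i$, and we apply
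Theorem~\ref{thm:res} to it. The \'etale case is identical.
\end{proof}

We use the following criterion.

\begin{quote}
Let $\Phi:\mathcal A\to\mathcal B$ be a functor of $\infty$-categories. Suppose
that for every $m\ge0$ and every $\sigma:[m]\to\mathcal B$, the fibre
$\cR_\sigma$ of $\Fun([m],\mathcal A)\to\Fun([m],\mathcal B)$ over $\sigma$ is
weakly contractible. Then $\mathcal B$ is the localization of $\mathcal A$ at
the maps inverted by $\Phi$.
\end{quote}

\noindent For ordinary categories this is Hinich's Key Lemma \cite[1.3.6]{Hi}.
In general, the hypothesis says that the Rezk nerve of $\mathcal A$, relative
to these maps, is the complete Segal space of $\mathcal B$. The conclusion then
follows from Mazel-Gee's theorem \cite{MG} that the complete Segal space
generated by a Rezk nerve is that of the localization.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\sigma:[m]\to\SGpd_n$. By adjunction, $\cR_\sigma$ is the
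$\infty$-category of diagrams $X:[m]\to\Gpd_n$ equipped with a map $X\to\sigma$
whose components are based $n$-covers. By Lemma~\ref{lem:diag} it has an
object $X$.

Let $P$ be a finite poset and let $F:P\to\cR_\sigma$ be a functor. The fibre
products $F(p)\times_\sigma X$ form a diagram of weak $n$-groupoids indexed by
$P\times[m]$. Their projections to $F(p)$ and to $X$ are based $n$-covers in
each component. Lemma~\ref{lem:diag} gives a functor $Z:P\to\cR_\sigma$ and
natural transformations
\begin{equation}\label{eq:zigzag}
F\longleftarrow Z\longrightarrow\mathrm{const}_X ,
\end{equation}
all of whose components are $1$-hypercovers. So $F$ is null-homotopic. By
simplicial approximation, every map from a sphere to the realization of
$\cR_\sigma$ is represented by such an $F$, with $P$ the poset of faces of a
triangulation. Hence $\cR_\sigma$ is weakly contractible, and $\Phi$ is a
localization at the maps it inverts.

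These maps include the $1$-hypercovers. Conversely, a map $f$ inverted by
$\Phi$ defines a functor $F:[1]\to\cR_\sigma$ with $m=0$. Invert the
$1$-hypercovers in \eqref{eq:zigzag}. The right half shows that $Z(0)\to Z(1)$
becomes invertible, and the left half then shows that $f$ does. So the two
localizations agree.

If $\Phi(X)\simeq\Phi(X')$, apply Theorem~\ref{thm:res} to
$X\times_{\Phi(X)}X'$. The result is a $1$-Morita equivalence between $X$ and
$X'$. This gives the asserted bijection.

Finally, by Proposition~\ref{prop:lie}, a $2$-\'etale $X$ gives a stacky
groupoid with \'etale stack of arrows, and $X\to\Phi(X)$ is an \'etale cover.
So the whole argument applies to the $2$-\'etale objects, with \'etale covers
throughout.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:morita}]
By Proposition~\ref{prop:lie}, $|X|$ is an $n$-stack. Let $\cZ$ be any
$n$-cover of a constant $n$-stack. Then $\cZ_0$ is an $n$-stack, so it has a
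tame atlas $M\to\cZ_0$, which lies in $\cP_{n-1}$. The simplicial stack
$\cZ\times_{\Cosk^0(\cZ_0)}\Cosk^0(M)$ is a weak $n$-groupoid with base $M$,
and it is an $n$-cover of $\cZ$. By Theorem~\ref{thm:res}, $\cZ$ therefore has
an $n$-cover by a Lie $n$-groupoid.

Now repeat Lemma~\ref{lem:diag} and the preceding proof for such $\cZ$, with
$n$-covers in place of based $n$-covers. The role of $\Phi$ is played by
$|\cdot|$, which is left adjoint to the inclusion of constant objects.
\end{proof}

\begin{remark}\label{rk:two}
For $n=2$ the second construction has a single step, and it uses only a good
chart for the unit. Good charts pull back along based $2$-covers, since these
lie in $\cP_0$ in degree one. So for $n=2$ the first two assertions of
Theorem~\ref{thm:main} hold over arbitrary Banach bases, provided that one
keeps only the stacky groupoids whose unit has a good chart. This recovers the
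conditional statement \cite[Theorem~4.8]{Zh}, as an equivalence of
$\infty$-categories.
\end{remark}

\begin{thebibliography}{99}

\bibitem{De} P. Deligne, \emph{Th\'eorie de Hodge III}, Publ. Math. IH\'ES 44
(1974).

\bibitem{En} R. Engelking, \emph{Dimension Theory}, North-Holland, 1978.

\bibitem{Go} R. Godement, \emph{Topologie alg\'ebrique et th\'eorie des
faisceaux}, Hermann, 1958.

\bibitem{Gr} M. Gromov, \emph{Oka's principle for holomorphic sections of
elliptic bundles}, J. Amer. Math. Soc. 2 (1989).

\bibitem{He} A. Henriques, \emph{Integrating $L_\infty$-algebras}, Compos.
Math. 144 (2008); arXiv:math/0603563.

\bibitem{Hi} V. Hinich, \emph{Dwyer--Kan localization revisited}, Homology
Homotopy Appl. 18 (2016); arXiv:1311.4128.

\bibitem{Lu} J. Lurie, \emph{Higher Topos Theory}, Princeton University Press,
2009.

\bibitem{MG} A. Mazel-Gee, \emph{The universality of the Rezk nerve}, Algebr.
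Geom. Topol. 19 (2019); arXiv:1510.03150.

\bibitem{Nu} J. Nuiten, \emph{Lie algebroids in derived differential
topology}, PhD thesis, Utrecht, 2018.

\bibitem{Pr} J. P. Pridham, \emph{Presenting higher stacks as simplicial
schemes}, Adv. Math. 238 (2013); arXiv:0905.4044.

\bibitem{RZ} C. L. Rogers and C. Zhu, \emph{On the homotopy theory for Lie
$\infty$-groupoids, with an application to integrating $L_\infty$-algebras},
Algebr. Geom. Topol. 20 (2020); arXiv:1609.01394.

\bibitem{TV} B. To\"en and G. Vezzosi, \emph{Homotopical algebraic geometry
II}, Mem. Amer. Math. Soc. 193 (2008).

\bibitem{TZ} H.-H. Tseng and C. Zhu, \emph{Integrating Lie algebroids via
stacks}, Compos. Math. 142 (2006); arXiv:math/0405003.

\bibitem{Ze} Q. Zeng, \emph{Derived smooth and Banach higher groupoids:
representability and descent}, arXiv:2609.28220.

\bibitem{Zh} C. Zhu, \emph{$n$-groupoids and stacky groupoids}, Int. Math.
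Res. Not. (2009); arXiv:0801.2057.

\end{thebibliography}
\end{document}
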